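\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bK}{{\mathbb{K}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\td}{\operatorname{td}}

\begin{document}

\title[Global Rigidity with Linear Constraints]{Generic Global Rigidity of Linearly Constrained Frameworks in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linearly constrained framework is a bar-joint framework in $\bR^d$ in which some vertices are confined to given affine subspaces. Guler, Jackson and Nixon characterised the generic frameworks of this kind which are globally rigid in $\bR^2$. For $d\geq 3$, Deniz, Guler and Nixon conjectured that global rigidity is still a generic property. We prove their conjecture. We also characterise generic global rigidity by the rank of a stress matrix, and show that it is equivalent to the global rigidity of an associated simple graph. As an application we obtain a best possible sufficient connectivity condition in each dimension $d\geq 2$.
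\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework $(G,p)$ in $\bR^d$ consists of a simple graph $G=(V,E)$ and a position $p(v)\in\bR^d$ for each vertex. It is \emph{globally rigid} if its edge lengths determine it up to an isometry of $\bR^d$, and \emph{generic} if the coordinates of $p$ are algebraically independent over $\bQ$. Hendrickson \cite{Hdk} gave necessary conditions for a generic framework to be globally rigid. An algebraic characterisation was found later, with sufficiency due to Connelly and necessity to Gortler, Healy and Thurston.

\begin{thm}[\cite{Con}, \cite{GHT}]\label{thm:ght}
A generic framework in $\bR^d$ with $n\geq d+2$ vertices is globally rigid if and only if it has an equilibrium stress matrix of rank $n-d-1$.
\end{thm}

\noindent In particular, global rigidity is a \emph{generic property}: it holds for every generic framework of $G$ or for none. In the former case the graph $G$ is said to be \emph{globally rigid in $\bR^d$}.

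Many structures are attached to their surroundings, with some joints sliding along walls or wires. They are modelled by \emph{linearly constrained frameworks}. Here the graph may have loops, and each loop confines its vertex to a hyperplane. Such a framework is globally rigid if its positions are the only solution to the constraints, and rigid if they are an isolated solution. It is redundantly rigid if it is still rigid when any one edge or loop is removed. Streinu and Theran \cite{ST} characterised generic rigidity in the plane. Characterisations in higher dimensions, when every vertex has many loops, are given in \cite{CGJN} and \cite{JNT}. Guler, Jackson and Nixon solved the global rigidity problem in the plane.

\begin{thm}[\cite{GJN}]\label{thm:plane}
A generic linearly constrained framework of $G$ in $\bR^2$ is globally rigid if and only if each component of $G$ is redundantly rigid or is a single vertex with two loops, and, for each set $T$ of two vertices, every component of $G-T$ has a loop.
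\end{thm}

For general $d$ the same authors obtained a sufficient condition in terms of stress matrices and a necessary condition of Hendrickson type. The case in which every vertex is confined to a line was treated in \cite{CMMNT}. These results do not show that global rigidity is a generic property, and Deniz, Guler and Nixon recently made the following conjecture. In it, $q$ records the normals to the hyperplanes.

\begin{con}[{\cite[Conjecture 7.1]{DGN}}]\label{con:dgn}
Let $(G,p,q)$ and $(G,p',q)$ be generic linearly constrained frameworks in $\bR^d$, where $d\geq 3$. If one of them is globally rigid then so is the other.
\end{con}

Statements of this kind can fail for other constraint systems; see \cite{CKST} for an example with forced symmetry. Nor does the conjecture follow from Theorem \ref{thm:ght} by regarding a hyperplane as a limit of spheres, since solutions can escape to infinity. For instance, $d$ generic hyperplanes through a point determine it, but $d$ generic spheres do not.

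We will prove Conjecture \ref{con:dgn}, and allow $q$ to vary as well as $p$. Our main result, Theorem \ref{thm:main}, concerns a connected graph $G$ with $n\geq 2$ vertices. It shows that a generic linearly constrained framework of $G$ is globally rigid if and only if it has a stress matrix of rank $n-1$. This occurs precisely when some infinitesimally rigid framework of $G$ has a strictly positive stress. It also occurs precisely when the simple graph obtained by replacing the loops with edges to distinct vertices of a new clique is globally rigid in $\bR^d$. Hence results on bar-joint frameworks can be transferred to the linearly constrained setting, and we give one such application in Section \ref{sec:balanced}. We show in addition that global rigidity is a generic property for every fixed family of affine subspaces, however special.

The proof runs as follows. We regard the constraints as an arbitrary system of quadratic equations. In Section \ref{sec:quadratic} we show that any solution differs from a given generic solution by a vector in the kernel of a stress, and that on this kernel the system has no more independent equations than unknowns. These two steps adapt ideas of Connelly \cite{Con} and of Gortler, Healy and Thurston \cite{GHT} respectively. We obtain the second by a short calculation with derivations, in place of projective duality. In Section \ref{sec:real} we delete one equation of the reduced system. The remaining equations define a union of circles, on each of which the deleted equation holds an even number of times. We return to frameworks in Section \ref{sec:global}, where it is important to treat the normals as further unknowns.

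\section{Linearly Constrained Frameworks}\label{sec:frameworks}

A \emph{looped simple graph} $G=(V,E,L)$ is a finite simple graph $(V,E)$ together with a finite set $L$ of loops. Several loops may share a vertex. We put $n=|V|$ and write $v_\ell$ for the vertex of the loop $\ell$. A \emph{linearly constrained framework} in $\bR^d$ is a triple $(G,p,q)$ with $p:V\to\bR^d$ and $q:L\to\bR^d$. The framework $(G,\tilde p,q)$ is \emph{equivalent} to $(G,p,q)$ if
\begin{align}
\|\tilde p(u)-\tilde p(v)\|^2&=\|p(u)-p(v)\|^2 &&\text{for all } uv\in E,\label{eq:bars}\\
q(\ell)\cdot\tilde p(v_\ell)&=q(\ell)\cdot p(v_\ell) &&\text{for all } \ell\in L.\label{eq:loops}
\end{align}
We say that $(G,p,q)$ is \emph{globally rigid} if $\tilde p=p$ is the only real solution to these equations. It is \emph{generic} if the coordinates of $p$ and $q$ together are algebraically independent over $\bQ$.

The \emph{rigidity matrix} $R(G,p,q)$ is the $(|E|+|L|)\times dn$ matrix of the linear map which sends $\dot p:V\to\bR^d$ to the vector with entries
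\[(p(u)-p(v))\cdot(\dot p(u)-\dot p(v))\quad(uv\in E),\qquad q(\ell)\cdot\dot p(v_\ell)\quad(\ell\in L).\]
The framework is \emph{infinitesimally rigid} if this matrix has rank $dn$. A \emph{stress} of $(G,p,q)$ is a vector $(\omega,\lambda)\in\bR^E\times\bR^L$ in its left kernel. A stress is \emph{positive} if all of its entries are strictly positive.

We associate three matrices with any $(\omega,\lambda)\in\bR^E\times\bR^L$:
\begin{itemize}
\item the \emph{stress matrix} $\Omega$, which is the symmetric $V\times V$ matrix satisfying $z^T\Omega z=\sum_{uv\in E}\omega_{uv}(z_u-z_v)^2$ for all $z\in\bR^V$;
\item the $V\times L$ matrix $\Lambda$, which has $\lambda_\ell$ in position $(v_\ell,\ell)$ for each $\ell\in L$ and zeros elsewhere;
\item the diagonal $V\times V$ matrix $D$, whose diagonal entries are the row sums of $\Lambda$.
\end{itemize}
Let $X$ be the $(n+|L|)\times d$ matrix whose rows are the vectors $p(v)$ and $q(\ell)$. Then $(\omega,\lambda)$ is a stress of $(G,p,q)$ if and only if
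\begin{equation}\label{eq:equilibrium}
[\,\Omega\ \ \Lambda\,]\,X=0.
\end{equation}

Our first lemma takes us from a special framework to a generic one. The second goes in the other direction. It uses the idea of choosing the stress first and the framework afterwards, as in the rubber band embeddings of \cite{LLW} and in \cite{CGT}.

\begin{lem}\label{lem:transfer}
Suppose that $G$ is connected and that some infinitesimally rigid framework $(G,p',q')$ in $\bR^d$ has a positive stress. Then every generic framework $(G,p,q)$ in $\bR^d$ has a stress with $\rank\Omega=n-1$ and $\det(\Omega+D)\neq 0$.
\end{lem}

\begin{proof}
Infinitesimal rigidity implies that $L\neq\emptyset$. Since $G$ is connected, the positive stress $s'$ has a positive semidefinite stress matrix of rank $n-1$, and its matrix $\Omega+D$ is positive definite.

Write $R=R(G,p,q)$ and regard $p,q$ as variables for the moment. The polynomial $\det(R^TR)$ is non-zero at $(p',q')$. Wherever it is non-zero, the vector
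\[(\omega,\lambda)=\big(I-R(R^TR)^{-1}R^T\big)s\]
is a stress of $(G,p,q)$ for every $s\in\bR^{E\cup L}$. The minors of its matrices $\Omega$ and $\Omega+D$ are rational functions of $(p,q,s)$ over $\bQ$. At $(p',q',s')$ we have $(\omega,\lambda)=s'$. Hence $\det(\Omega+D)$ and some minor of $\Omega$ of order $n-1$ are non-zero functions. They take non-zero values when $(p,q)$ is generic and the entries of $s$ are algebraically independent over $\bQ(p,q)$. The rank of $\Omega$ is never more than $n-1$, since its rows sum to zero.
\end{proof}

\begin{lem}\label{lem:positive}
Suppose that $(G,p,q)$ is infinitesimally rigid and has a stress with $\rank[\,\Omega\ \ \Lambda\,]=n$. Then some infinitesimally rigid framework $(G,p',q')$ in $\bR^d$ has a positive stress.
\end{lem}

\begin{proof}
For $s\in\bR^{E\cup L}$ let $A_s$ be the corresponding matrix $[\,\Omega\ \ \Lambda\,]$. When $\det(A_sA_s^T)\neq 0$, put
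\[X_s=\big(I-A_s^T(A_sA_s^T)^{-1}A_s\big)X.\]
The rows of $X_s$ define a framework $(G,p_s,q_s)$, and $s$ is a stress of this framework by \eqref{eq:equilibrium}. For the given stress $s_0$, the matrix $X_{s_0}$ is defined and equals $X$. Thus some minor of $R(G,p_s,q_s)$ of order $dn$ is a non-zero rational function of $s$. It follows that $(G,p_s,q_s)$ is defined and infinitesimally rigid for a dense set of vectors $s$. This set meets the open positive orthant.
\end{proof}

\section{Generic Points and Quadratic Maps}\label{sec:quadratic}

Let $\bK$ be a finitely generated subfield of $\bR$. Throughout this section and the next, $f:\bR^N\to\bR^M$ is a map whose coordinates are polynomials of degree at most two over $\bK$. Its second derivative is a constant symmetric bilinear map $B:\bR^N\times\bR^N\to\bR^M$, and
\begin{equation}\label{eq:taylor}
f(x+u)=f(x)+df|_x u+\tfrac12B(u,u),\qquad df|_{x+u}=df|_x+B(u,\cdot).
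\end{equation}
We use the same symbols for the complex extensions of these maps.

A point $x\in\bR^N$ is \emph{generic} if the transcendence degree $\td[\bK(x):\bK]$ is $N$. A \emph{stress at $x$} is a vector $s\in\bR^M$ with $s^Tdf|_x=0$. We write $H_s$ for the symmetric $N\times N$ matrix of the bilinear form $s\cdot B$.

The space of stresses at $x$ has a basis $s_1,\dots,s_r$ with entries in $\bK(x)$. A stress is \emph{generic} if it has the form $t_1s_1+\dots+t_rs_r$ for such a basis, where $t_1,\dots,t_r\in\bR$ are algebraically independent over $\bK(x)$. (When $r=0$ this is the zero stress.) If a polynomial over $\bK(x)$ is non-zero at some stress, then it is non-zero at every generic stress.

The next lemma is a version of Connelly's result \cite{Con} that a framework equivalent to a generic one has all of its stresses.

\begin{lem}\label{lem:connelly}
Let $x$ be generic and suppose that $df|_x$ is injective. Let $y\in\bC^N$ satisfy $f(y)=f(x)$. Then $df|_y$ is injective, and $H_s(y-x)=0$ for every stress $s$ at $x$.
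\end{lem}

\begin{proof}
By the Jacobian criterion, $N$ of the coordinates of $f$ are algebraically independent polynomials. Since $x$ is generic, $\td[\bK(f(x)):\bK]=N$. The field $\bK(y)$ contains $\bK(f(x))$ and has transcendence degree at most $N$ over $\bK$. Hence $y$ is algebraic over $\bK(f(x))$, and therefore over $\bK(x)$.

It follows that the derivations $\partial/\partial x_j$ of $\bK(x)$ extend to $\bK(x,y)$. Applying them to the equation $f(y)=f(x)$ gives $df|_y\,C=df|_x$, where $C=(\partial y_i/\partial x_j)$ is an $N\times N$ matrix. Since $df|_x$ has rank $N$, so do $df|_y$ and $C$. Thus $s^Tdf|_y=s^Tdf|_x\,C^{-1}=0$, and \eqref{eq:taylor} gives $s\cdot B(y-x,\cdot)=0$.
\end{proof}

The following lemma takes the place of the linearity of contact loci, which is used in \cite{GHT}.

\begin{lem}\label{lem:closed}
Let $x$ be generic and let $s$ be a generic stress at $x$. Then:\\
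(a) $\ker df|_x\subseteq\ker H_s$;\\
(b) for all $u,u'\in\ker H_s$ there exists $w\in\ker H_s$ with $B(u,u')=df|_x w$.
\end{lem}

\begin{proof}
Let $J=df|_x$ and $s=\sum_i t_is_i$, and let $\bF$ be the rational function field $\bK(x,t_1,\dots,t_r)$. Applying $\partial/\partial x_j$ to the equation $s^TJ=0$ shows that
\begin{equation}\label{eq:derivative}
(\partial s/\partial x_j)\cdot Jw=-(H_sw)_j\qquad\text{for all }w\in\bR^N\text{ and }1\leq j\leq N.
\end{equation}
This proves (a).

The space $\ker H_s$ has a basis with entries in $\bF$, so by bilinearity it suffices to prove (b) when $u,u'\in\bF^N$. Let $\partial$ be any derivation of $\bF$ over $\bK$. Since $H_su=H_su'=0$ and $H_s$ is symmetric,
\begin{equation}\label{eq:second}
0=\partial(u^TH_su')=u^T(\partial H_s)u'=(\partial s)\cdot B(u,u').
\end{equation}
Taking $\partial=\partial/\partial t_i$ shows that $B(u,u')$ is orthogonal to each $s_i$. Hence $B(u,u')=Jw$ for some $w\in\bR^N$. We now take $\partial=\partial/\partial x_j$ in \eqref{eq:second} and use \eqref{eq:derivative} to obtain $H_sw=0$.
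\end{proof}

\section{Counting Real Solutions}\label{sec:real}

Recall that $c$ is a \emph{regular value} of a smooth map $g$ if $dg$ is surjective at every point of $g^{-1}(c)$. We need a standard parity statement. We prove it by deleting an equation and following the resulting circles, the method used by Hendrickson \cite{Hdk} and, for frameworks on surfaces, by Jackson, McCourt and Nixon \cite{JMN}. See \cite{Mil} for Sard's theorem and the classification of compact one-dimensional manifolds.

\begin{lem}\label{lem:circle}
Let $k\geq1$ and let $g=(g_1,\dots,g_k):\bR^k\to\bR^k$ be smooth. Suppose that $g_1(u)\to+\infty$ as $\|u\|\to\infty$, and that $0$ is a regular value of $g$. Then $|g^{-1}(0)|$ is finite and even.
\end{lem}

\begin{proof}
The map $g$ is proper. Hence $g^{-1}(0)$ is compact and discrete, so it is finite. If $k=1$ then $g$ changes sign at each zero and is positive outside a bounded interval, and the result follows.

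Suppose that $k\geq 2$. Properness and the Inverse Function Theorem imply that every $c$ close enough to $0$ is a regular value of $g$ with $|g^{-1}(c)|=|g^{-1}(0)|$. By Sard's theorem we can choose such a $c$ for which $c'=(c_1,\dots,c_{k-1})$ is a regular value of $h=(g_1,\dots,g_{k-1})$. Then $h^{-1}(c')$ is a one-dimensional manifold without boundary. It is compact, because it is closed and $g_1$ is constant on it. Thus it is a disjoint union of finitely many circles. Since $c$ is a regular value of $g$, the restriction of $g_k-c_k$ to a circle changes sign at each of its zeros. Every circle therefore contains an even number of points of $g^{-1}(c)$.
\end{proof}

Let $Y\subseteq\bR^N$ be the common kernel of the linear parts of those coordinates of $f$ which have degree at most one. (If there are none then $Y=\bR^N$.) Put
\[Y_0=\{u\in Y: B(u,y)=0\text{ for all }y\in Y\}.\]
Both subspaces are defined over $\bK$. We say that $f$ is \emph{semidefinite} if there exists $\sigma\in\bR^M$ such that $\sigma\cdot f\geq0$ on $\bR^N$, and every $u\in Y$ with $\sigma\cdot B(u,u)=0$ belongs to $Y_0$.

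\begin{thm}\label{thm:quadratic}
Suppose that $f$ is semidefinite. Let $x$ be generic, let $s$ be a generic stress at $x$, and put $Z=Y\cap\ker H_s$.\\
(i) If $df|_x$ is not injective, then $Z\neq\{0\}$ and the equation $f(y)=f(x)$ has infinitely many real solutions.\\
(ii) If $df|_x$ is injective and $Z\subseteq Y_0$, then $y=x$ is its only complex solution.\\
(iii) If $df|_x$ is injective and $Z\not\subseteq Y_0$, then its number of real solutions is finite and even.\\
Moreover, the same case occurs for all generic points $x$.
\end{thm}

\begin{proof}
Write $J=df|_x$. In case (i) we have $\{0\}\neq\ker J\subseteq Z$ by Lemma \ref{lem:closed}(a) and the definition of $Y$. The rank of $df$ is maximal at the generic point $x$, so it is constant near $x$. The Constant Rank Theorem now shows that the fibre through $x$ contains a manifold of positive dimension.

Assume henceforth that $J$ is injective. If $f(x+u)=f(x)$ for some $u\in\bC^N$, then $u$ lies in the complex span of $Z$, by Lemma \ref{lem:connelly} and the definition of $Y$. In case (ii) this gives $B(u,u)=0$. Hence $Ju=0$ by \eqref{eq:taylor}, and $u=0$.

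We next consider case (iii). For $u,u'\in Z$, Lemma \ref{lem:closed}(b) gives a unique vector $u*u'\in\ker H_s$ with $J(u*u')=B(u,u')$. A coordinate of $f$ of degree at most one has zero second derivative, so $u*u'\in Y$. Thus $*$ is a commutative bilinear product on $Z$. By \eqref{eq:taylor}, for all $u,h\in Z$,
\begin{equation}\label{eq:product}
f(x+u)-f(x)=J\big(u+\tfrac12\,u*u\big),\qquad df|_{x+u}h=J(h+u*h).
\end{equation}
The real solutions are therefore the points $x+u$ with $u\in Z$ and $u+\frac12u*u=0$.

Let $Z_0=Z\cap Y_0$, so that $u*u'=0$ whenever $u\in Z_0$ and $u'\in Z$. Write $Z=Z_1\oplus Z_0$, where $Z_1\neq\{0\}$ by hypothesis, and let $\pi:Z\to Z_1$ be the projection. Define $g:Z_1\to Z_1$ by
\[g(u_1)=\pi\big(u_1+\tfrac12\,u_1*u_1\big).\]
For $u=u_1+u_0$ with $u_i\in Z_i$ we have $u*u=u_1*u_1$. Hence $u+\frac12u*u=0$ if and only if $g(u_1)=0$ and $u_0=-\frac12(I-\pi)(u_1*u_1)$. This gives a bijection between the real solutions and the zeros of $g$.

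\begin{claim}\label{claim:regular}
$0$ is a regular value of $g$.
\end{claim}

\begin{proof}
Let $g(u_1)=0$ and let $x+u$ be the corresponding solution. Suppose that $h\in Z_1$ and $dg|_{u_1}h=0$. Then $h_0=h+u*h$ lies in $Z_0$, and \eqref{eq:product} gives
\[df|_{x+u}(h-h_0)=J(h-h_0+u*h)=0.\]
Since $df|_{x+u}$ is injective by Lemma \ref{lem:connelly}, we have $h=h_0\in Z_1\cap Z_0=\{0\}$.
\end{proof}

Choose $\sigma$ as in the definition of a semidefinite map and put $\phi(w)=\sigma\cdot Jw$. If $w\in Z_0$ then $\sigma\cdot f(x+\tau w)=\sigma\cdot f(x)+\tau\phi(w)$. This is non-negative for all $\tau\in\bR$, so $\phi(w)=0$. Hence $\phi\circ\pi=\phi$ on $Z$, and
\[\phi(g(u_1))=\phi(u_1)+\tfrac12\,\sigma\cdot B(u_1,u_1).\]
The form $\sigma\cdot B$ is positive semidefinite because $\sigma\cdot f\geq0$. It is positive definite on $Z_1$ because $Z_1\subseteq Y$ and $Z_1\cap Y_0=\{0\}$. Thus $\phi(g(u_1))\to+\infty$ as $\|u_1\|\to\infty$. In particular $\phi$ is non-zero on $Z_1$, and we may take it as the first of a system of linear coordinates on $Z_1$. Claim \ref{claim:regular} and Lemma \ref{lem:circle} now give (iii).

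Finally, let $x'$ be another generic point. Write $s=\sum_it_is_i$ and choose real numbers $t'_1,\dots,t'_r$ which are algebraically independent over $\bK(x')$. There is an isomorphism $\bK(x,t)\to\bK(x',t')$ over $\bK$ with $x\mapsto x'$ and $t\mapsto t'$. It takes $df|_x$ to $df|_{x'}$, and $s$ to a generic stress $s'$ at $x'$. It preserves the ranks of matrices, and hence the dimensions of $\ker df|_x$, $Y\cap\ker H_s$ and $Y_0\cap\ker H_s$. These dimensions determine which case occurs.
\end{proof}

Note that $x+u$ is a solution precisely when $-u/2$ is an idempotent of $(Z,*)$. Case (iii) is thus closely related to the result of Kaplan and Yorke \cite{KY} that a non-zero finite-dimensional real algebra has a non-zero element which is idempotent or has square zero.

\section{Global Rigidity}\label{sec:global}

We first consider fixed subspaces. Let $(V,E)$ be a simple graph, let $A_v$ be a non-empty affine subspace of $\bR^d$ for each $v\in V$, and put $\A=\prod_{v\in V}A_v$. Choose a finitely generated field $\bK\subset\bR$ over which all the $A_v$ are defined. A point $p\in\A$ is \emph{generic in $\A$} if $\td[\bK(p):\bK]=\dim\A$.

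\begin{prop}\label{prop:fixed}
For $p\in\A$, let $r(p)$ be the number of points of $\A$ which give the same edge lengths as $p$. Then either $r(p)=1$ for every generic $p$, or $r(p)$ is finite and even for every generic $p$, or $r(p)$ is infinite for every generic $p$.
\end{prop}

\begin{proof}
Identify $\A$ with $\bR^N$ by an affine isomorphism defined over $\bK$. Let $f$ have coordinates $\frac12\|p(u)-p(v)\|^2$ for $uv\in E$, and let $\sigma$ be the all-ones vector. Then $\sigma\cdot f\geq0$. If $\sigma\cdot B(\dot p,\dot p)=0$ then $\dot p(u)=\dot p(v)$ for all $uv\in E$, so $B(\dot p,\cdot)=0$. Hence $f$ is semidefinite and Theorem \ref{thm:quadratic} applies.
\end{proof}

We can say more when the subspaces are also generic. Given a looped simple graph $G=(V,E,L)$, choose a set $W$ of at least $d+1$ new vertices which contains a distinct vertex $w_\ell$ for each $\ell\in L$. Let $G^\sharp$ be the simple graph on $V\cup W$ whose edges are those of $E$, the edges $v_\ell w_\ell$ for $\ell\in L$, and all pairs of vertices of $W$. The following theorem holds for any such choice of $W$.

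\begin{thm}\label{thm:main}
Let $G$ be a connected looped simple graph with $n\geq2$ vertices, and let $(G,p,q)$ be a generic linearly constrained framework in $\bR^d$. The following are equivalent:\\
(a) $(G,p,q)$ is globally rigid;\\
(b) $(G,p,q)$ has a stress with $\rank[\,\Omega\ \ \Lambda\,]=n$;\\
(c) $(G,p,q)$ has a stress with $\rank\Omega=n-1$;\\
(d) some infinitesimally rigid framework $(G,p',q')$ in $\bR^d$ has a positive stress;\\
(e) $G^\sharp$ is globally rigid in $\bR^d$.
\end{thm}

\begin{proof}
We take $\bK=\bQ$, treat both $p$ and $q$ as variables, and define
\begin{equation}\label{eq:map}
f(p,q)=\Big(\big(\tfrac12\|p(u)-p(v)\|^2\big)_{uv\in E},\ \big(q(\ell)\cdot p(v_\ell)\big)_{\ell\in L},\ \big(q(\ell)\big)_{\ell\in L}\Big).
\end{equation}
The real fibre of $f$ through $(p,q)$ consists of the frameworks equivalent to $(G,p,q)$. The space $Y$ consists of the vectors $(\dot p,0)$. On $Y\times Y$ only the edge coordinates of $B$ can be non-zero. Since $G$ is connected, $Y_0$ consists of the vectors $(\dot p,0)$ with $\dot p$ constant. Taking $\sigma\cdot f$ to be the sum of the edge coordinates shows that $f$ is semidefinite. Also, $df|_{(p,q)}$ is injective if and only if $(G,p,q)$ is infinitesimally rigid.

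A vector $s=(\omega,\lambda,\mu)$ is a stress of $f$ at $(p,q)$ if and only if $(\omega,\lambda)$ is a stress of $(G,p,q)$ and $\mu_\ell=-\lambda_\ell\,p(v_\ell)$ for all $\ell\in L$. For such an $s$ we have
\[s\cdot B\big((\dot p,0),(\hat p,\hat q)\big)=\sum_{uv\in E}\omega_{uv}(\dot p(u)-\dot p(v))\cdot(\hat p(u)-\hat p(v))+\sum_{\ell\in L}\lambda_\ell\,\dot p(v_\ell)\cdot\hat q(\ell).\]
Fix a generic stress $s$ and let
\[U=\{z\in\bR^V:\Omega z=0\text{ and }\Lambda^Tz=0\}\]
be the left kernel of $[\,\Omega\ \ \Lambda\,]$. The formula above shows that $(\dot p,0)$ belongs to $Z=Y\cap\ker H_s$ if and only if each of the $d$ coordinate functions of $\dot p$ belongs to $U$.

\smallskip
\noindent{\bf (a) $\Rightarrow$ (b).} Case (ii) of Theorem \ref{thm:quadratic} must occur. Hence $(G,p,q)$ is infinitesimally rigid and every vector in $U$ is constant. Suppose that $U\neq\{0\}$. Then $U$ contains the all-ones vector, so $\lambda=0$. By \eqref{eq:equilibrium}, each coordinate function of $p$ now belongs to $U$. These functions are not constant, since $n\geq2$ and $p$ is generic. This contradiction shows that $U=\{0\}$.

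\smallskip
\noindent{\bf (b) $\Rightarrow$ (a).} The rank condition holds for the generic stress, so $U=\{0\}$ and $Z=\{0\}$. Hence case (ii) of Theorem \ref{thm:quadratic} occurs.

\smallskip
\noindent{\bf (b) $\Rightarrow$ (d).} We have just seen that case (ii) occurs, so $(G,p,q)$ is infinitesimally rigid. We may now apply Lemma \ref{lem:positive}.

\smallskip
\noindent{\bf (d) $\Rightarrow$ (c).} This is part of Lemma \ref{lem:transfer}.

\smallskip
\noindent{\bf (c) $\Rightarrow$ (b).} For the given stress, $\ker\Omega$ consists of the constant vectors. Since $p$ is not constant, \eqref{eq:equilibrium} gives $\lambda\neq0$. Hence $\Lambda^T$ does not annihilate any non-zero vector of $\ker\Omega$.

\smallskip
It remains to include (e). Put $a(w_\ell)=p(v_\ell)-q(\ell)$ for $\ell\in L$. This is an invertible linear change of variables over $\bQ$. We may therefore extend $a$ to $W$ so that $p$ and $a$ together form a generic bar-joint framework of $G^\sharp$. Conversely, every generic framework of $G^\sharp$ arises in this way from some generic $(G,p,q)$. Define a quadratic map $f^\sharp$ over $\bK=\bQ(a)$ by
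\[f^\sharp(\tilde p)=\Big(\big(\tfrac12\|\tilde p(u)-\tilde p(v)\|^2\big)_{uv\in E},\ \big(\tfrac12\|\tilde p(v_\ell)-a(w_\ell)\|^2\big)_{\ell\in L}\Big).\]
The set $W$ induces a clique and $a(W)$ affinely spans $\bR^d$. Hence each congruence class of frameworks of $G^\sharp$ with the given edge lengths has exactly one member which agrees with $a$ on $W$. It follows that our framework of $G^\sharp$ is globally rigid if and only if $p$ is the only real solution to $f^\sharp(\tilde p)=f^\sharp(p)$.

The point $p$ is generic over $\bQ(a)$, and summing all coordinates shows that $f^\sharp$ is semidefinite. We have $df^\sharp|_p=R(G,p,q)$, so the stresses of $f^\sharp$ at $p$ are the stresses $s=(\omega,\lambda)$ of $(G,p,q)$. For this map $H_s=(\Omega+D)\otimes I_d$ and $Y=\bR^{dn}$. Since $G$ is connected, $Y_0=\{0\}$ whenever $L\neq\emptyset$.

\smallskip
\noindent{\bf (d) $\Rightarrow$ (e).} By Lemma \ref{lem:transfer}, the matrix $\Omega+D$ is non-singular for some stress, and hence for a generic stress. Thus case (ii) of Theorem \ref{thm:quadratic} occurs for $f^\sharp$. This applies to every generic $(G,p,q)$, so every generic framework of $G^\sharp$ is globally rigid.

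\smallskip
\noindent{\bf (e) $\Rightarrow$ (b).} Case (ii) of Theorem \ref{thm:quadratic} must occur for $f^\sharp$. In particular $R(G,p,q)$ is injective, so $L\neq\emptyset$ and $Y_0=\{0\}$. Hence $\Omega+D$ is non-singular for a generic stress. If $\Omega z=0$ and $\Lambda^Tz=0$, then $\lambda_\ell z_{v_\ell}=0$ for all $\ell\in L$, so $Dz=0$. Thus $(\Omega+D)z=0$ and $z=0$.
\end{proof}

We can now verify Conjecture \ref{con:dgn}.

\begin{cor}\label{cor:generic}
Let $G$ be any looped simple graph, let $d\geq1$, and let $(G,p,q)$ and $(G,p',q')$ be generic linearly constrained frameworks in $\bR^d$. Then $(G,p,q)$ is globally rigid if and only if $(G,p',q')$ is globally rigid.
\end{cor}

\begin{proof}
A linearly constrained framework is globally rigid if and only if each of its components is. A component with one vertex is globally rigid if and only if it has at least $d$ loops. For any other component we use condition (d) of Theorem \ref{thm:main}, which depends only on the graph and on $d$.
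\end{proof}

\section{Balanced Graphs}\label{sec:balanced}

Following \cite{DGN}, we call a looped simple graph $G$ \emph{weakly $k$-balanced} if, for every $T\subseteq V$ with $|T|\leq k$, each component of $G-T$ has at least $k-|T|$ loops. The results of \cite{DGN} show that weakly $6$-balanced graphs are generically globally rigid in $\bR^2$. Their results in higher dimensions require additional loops at every vertex. We obtain a condition with no such requirement from the following theorem of Vill\'anyi.

\begin{thm}[\cite{Vil}]\label{thm:vil}
Every $d(d+1)$-connected simple graph is globally rigid in $\bR^d$.
\end{thm}

\begin{thm}\label{thm:balanced}
Let $d\geq2$. If $G$ is weakly $d(d+1)$-balanced, then every generic linearly constrained framework of $G$ in $\bR^d$ is globally rigid. This is false if $d(d+1)$ is replaced by $d(d+1)-1$.
\end{thm}

\begin{proof}
Let $k=d(d+1)$. Each component of $G$ is weakly $k$-balanced, so we may assume that $G$ is connected. If $n=1$ then $G$ has at least $k\geq d$ loops and we are done. Otherwise, construct $G^\sharp$ with $|W|>k$. By Theorems \ref{thm:main} and \ref{thm:vil} it suffices to show that $G^\sharp$ is $k$-connected.

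Suppose that $G^\sharp-S$ is disconnected for some set $S$ of fewer than $k$ vertices. Since $W\setminus S$ induces a clique, some component $C$ of $G^\sharp-S$ has all its vertices in $V$. Then $C$ is a component of $G-T$, where $T=S\cap V$, so it carries at least $k-|T|$ loops. For each of these loops $\ell$ we have $w_\ell\in S$. Hence $|S|\geq k$, a contradiction.

For the second assertion we adapt a construction of Lov\'asz and Yemini \cite{LY}. Let $m=d(d+1)-1$ and fix a vertex $r$ of the complete bipartite graph $F=K_{m,m}$. The vertices of $G$ are the pairs $(x,e)$, where $x\neq r$ is a vertex of $F$ and $e$ is an edge of $F$ incident with $x$. For each $x$, join the $m$ vertices $(x,e)$ by a clique. For each edge $e=xy$ of $F-r$, join $(x,e)$ to $(y,e)$. For each edge $e=xr$, add a loop at $(x,e)$.

The graph $F$ has $m$ internally disjoint paths from any $x\neq r$ to $r$. These give $m$ paths in $G$ from any vertex $(x,e)$ to the $m$ vertices with loops, any two of which meet only at $(x,e)$. A set $T$ which avoids $(x,e)$ meets at most $|T|$ of these paths. Hence $G$ is weakly $m$-balanced.

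Now take a generic framework of $G$ and move each of the $2m-1$ cliques by its own infinitesimal isometry. This gives a space of velocities of dimension
\[(2m-1)\binom{d+1}{2}=\frac{(2m-1)(m+1)}{2}>m^2.\]
These velocities are annihilated by all rows of the rigidity matrix except the $m^2$ rows which come from edges of $F$. Hence the framework is not infinitesimally rigid. Theorem \ref{thm:quadratic}(i), applied to the map \eqref{eq:map}, shows that it is not globally rigid.
\end{proof}

\section{Concluding Remarks}

\noindent1. Theorem \ref{thm:quadratic}, applied to \eqref{eq:map} for each component, gives two further properties of a generic linearly constrained framework. If it is not globally rigid, then the number of equivalent frameworks is even or infinite. If it is globally rigid, then the polynomial equations \eqref{eq:bars} and \eqref{eq:loops} have no other complex solution. The corresponding facts for bar-joint frameworks are due to \cite{GHT} and \cite{GT}.

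\smallskip
\noindent2. Theorem \ref{thm:main}(d) gives a randomised polynomial time test for generic global rigidity. We may assume that $G$ is connected, $n\geq2$ and $L\neq\emptyset$. Choose the entries of $s$ and $X$ independently and uniformly from $\{1,\dots,2dn(2n+1)\}$, and test the framework defined by the matrix $X_s$ of Lemma \ref{lem:positive} for infinitesimal rigidity. A positive answer certifies (d). Conversely, suppose that (d) holds. The entries of $\det(A_sA_s^T)X_s$ are polynomials of degree at most $2n+1$ in $(s,X)$, so the test can fail only at a zero of a fixed non-zero polynomial of degree at most $dn(2n+1)$. By the Schwartz--Zippel lemma it succeeds with probability at least $1/2$.

\smallskip
\noindent3. Theorem \ref{thm:quadratic} does not hold for all quadratic maps. The real fibre of $(x,y)\mapsto(y-x^2,xy)$ over $(c_1,c_2)$ corresponds to the real roots of $x^3+c_1x-c_2$. It has one point for some generic values and three points for others.

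\smallskip
\noindent4. Our characterisations are not combinatorial. Theorem \ref{thm:main}(e) shows, however, that any combinatorial characterisation of the globally rigid simple graphs in $\bR^d$ gives one for linearly constrained frameworks in the same dimension.

\end{document}
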